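# Integrability of singular quasi-Poisson quotients and of gauge Poisson groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez proved that the quotient of a quasi-Poisson manifold by a free and proper groupoid action, with surjective submersive moment map, is integrable exactly when the conormal algebroid of the orbits is. We remove freeness and the hypothesis on the moment map. The criterion and the construction of the symplectic groupoid extend to every smooth orbit space, to every stratum of a proper quotient, and to every Luna stratum and the whole smooth locus of a reductive quotient. We also settle his question on gauge Poisson groupoids of incomplete Poisson groups, by an exact criterion and a counterexample.

## 1. Introduction

### 1.1. Setting

Manifolds are second countable. They are Hausdorff, except possibly for arrow spaces of groupoids. For a bivector field π put $\{f,h\}=\pi(df,dh)$ and $H_f=\pi^\sharp df=\{f,\cdot\}$. We write $\mathcal G(B)$ for the source-simply-connected integration of an integrable Lie algebroid $B$. For an integrable Poisson manifold $Y$, the symplectic groupoid $\mathcal G(T^*Y)$ is denoted $\Sigma(Y)$.

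Let $G\rightrightarrows G_0$ be a Lie groupoid whose algebroid is part of a Lie quasi-bialgebroid $(A,\delta,\chi)$. Let $G$ act on a smooth map $J:S\to G_0$, with infinitesimal action ρ. A bivector field π on $S$ is *quasi-Poisson* [ILX] if

$$\tfrac12[\pi,\pi]=\rho(\chi),\qquad \mathcal L_{\rho(u)}\pi=\rho(\delta u),\qquad \pi^\sharp J^*=\rho\, a_*^*. \tag{1}$$

Here $a_*:A^*\to TG_0$ is the degree zero part of δ.

Let $q:S\to X$ be the quotient map. An *invariant function* is a $G$-invariant smooth function on $q^{-1}(U)$, with $U\subset X$ open. For such $f$, the last equation in (1) gives $H_f\in\ker TJ$. The groupoid $G$ acts on $\ker TJ$. We call $S$ a *quasi-Poisson $G$-manifold* if

$$g\cdot H_f(x)=H_f(gx)\quad\text{for all invariant } f. \tag{E}$$

Condition (E) is automatic when $G$ is source-connected. Indeed, (1) gives $[\rho(u),H_f]=0$, so $g\mapsto g^{-1}H_f(gx)$ is locally constant on the source fibre over $J(x)$. It also holds for Poisson actions of Poisson groups, and for group actions preserving π. It is part of the hypotheses of [Á1], where the induced action on the conormal bundle of the orbits is required to respect the algebroid structure.

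### 1.2. Previous results

**Quotients.** The main theorem of Álvarez [Á1, Thm. 1.1] assumes that the action is free and proper and that $J$ is a surjective submersion. It states that $S/G$ is integrable if and only if the conormal algebroid $C$ of the orbits is, and that $\mathcal G(C)/G$ then integrates $S/G$. It extends results of [MW, FOR, St, FI].

Other general results concern smooth or transverse situations:

- complete actions on surjective submersions [CF2, Cor. 7], [Á3];
- pullback Dirac structures along surjective submersions [Á2];
- transverse fibred products of shifted lagrangians [ÁBC], as described and applied in [Á5].

For singular quotients, Fernandes, Ortega and Ratiu [FOR] treat proper actions of Lie groups by Poisson diffeomorphisms. Mol [Mo] treats Hamiltonian actions of proper symplectic groupoids on symplectic manifolds, using a finer stratification.

**Double groupoids.** Lu and Weinstein [LW] integrate Lie bialgebras to symplectic double groupoids. Álvarez [Á4] extends this to Lie bialgebroids whose Courant algebroid is transitive and has an integrable Atiyah algebroid. See [ÁGJ] for exact Courant algebroids.

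By [Á1, Thm. 1.2], if a *complete* Poisson group $G$ has a free proper Poisson action on an integrable Poisson manifold $M$, then the gauge Poisson groupoid $(M\times\overline M)/G$ has a symplectic double groupoid. That paper asks whether completeness can be removed.

### 1.3. New results

We consider a map $q:Z\to Y$ in each of four cases.

**(a)** $X$ is a manifold and $q$ is a submersion. Take $Y=X$ and $Z=S$. The action need not be free or proper.

**(b)** The action is proper, meaning that $G\ltimes S$ is a Hausdorff proper groupoid. Take for $Y$ any stratum of the canonical stratification of $X$, and $Z=q^{-1}(Y)$. For group actions these are the orbit type strata.

In the next two cases $G$ is a complex reductive group, $S$ is a smooth irreducible variety, and all data are algebraic. The map $q:S\to X$ is a good quotient, for example an affine or projective GIT quotient. Invariant functions are regular, and integrability is holomorphic integrability.

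**(c)** $Y$ is a Luna stratum of $X$, and $Z$ is the union of the closed orbits over $Y$.

**(d)** $Y$ is the whole smooth locus of $X$, and $Z=q^{-1}(Y)$. Here $Y$ can meet several strata, and $q$ need not be a submersion.

An invariant function $f$ induces a function $\bar f$ on an open subset of $Y$.

**Theorem A.** *Let $S$ be a quasi-Poisson $G$-manifold, with $J$ arbitrary. In each of the cases (a)–(d) the following hold.*

1. *$Y$ has a unique Poisson structure with $\{\bar f,\bar h\}=\overline{\{f,h\}}$. The bundle $C=q^*T^*Y$ is a Lie algebroid over $Z$, with anchor $d\bar f\mapsto H_f$ and bracket $[d\bar f,d\bar h]=d\{\bar f,\bar h\}$. In cases (a)–(c) it is the conormal bundle of the orbits in $Z$.*

2. *$Y$ is integrable if and only if $C$ is. In that case $\mathcal G(C)\cong\Sigma(Y)\times_YZ$, and $G$ acts on $\mathcal G(C)$ by automorphisms. In cases (a)–(c), $\mathcal G(C)/G=\Sigma(Y)$. In case (d), $\Sigma(Y)$ is the space of closed orbits in $\mathcal G(C)$.*

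3. *$Y$ is integrable if $\rho(A)+\pi^\sharp(T^*S)=TS$ on a dense subset of $Z$.*

4. *In cases (a)–(c), $Y$ is integrable if $T^*S$ has an integrable Lie algebroid structure with anchor $df\mapsto H_f$ and bracket $[df,dh]=d\{f,h\}$ on invariant functions.*

Theorem 1.1 of [Á1] is a special case of (a). Part 4 applies to Poisson actions of Poisson groupoids on integrable Poisson manifolds. It also applies to the quasi-Poisson manifolds of [AKM] whose cotangent algebroid [LŠ] is integrable. In these situations one hypothesis on $S$ makes all strata integrable.

**Corollary.** *Let $K$ be a connected compact or complex reductive group, with an invariant nondegenerate symmetric form on its Lie algebra. Let $\mathcal S$ be a compact connected oriented surface with nonempty boundary. Then every stratum of the moduli space of flat $K$-bundles on $\mathcal S$ is an integrable Poisson manifold. In the reductive case, so is the whole smooth locus of the character variety.*

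Indeed, if there are $r$ boundary circles, the moduli space is the quotient of a quasi-Hamiltonian $K^r$-space [AMM], [Bo, Thm. 8]. Such a space is quasi-Poisson and satisfies the equality in part 3 everywhere [AKM, ABM]. These examples are excluded from [Á1] because the action is not free.

In a *symplectic double groupoid* we require the double source map to be a submersion. As in [LW], we do not require it to be onto. Surjectivity appears in the definition in [Á1], but it already fails for the groupoid constructed there. For $S^1$ acting on the symplectic annulus $S^1\times(0,1)$, the heights of the four corners of a square satisfy $p_{++}-p_{+-}=p_{-+}-p_{--}$, so three of them cannot be chosen freely.

**Theorem B.** *Let $\Gamma\rightrightarrows N$ be a Hausdorff Poisson groupoid with Lie bialgebroid $(A,A^*)$ and anchors $a,a_*$. Suppose that $a(A)+a_*(A^*)=TN$. The following are equivalent:*

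1. *$A^*$ is integrable;*
2. *Γ is integrable as a Poisson manifold;*
3. *Γ is integrable by a symplectic double groupoid.*

*In particular, for a free proper Poisson action of any Poisson group, $(M\times\overline M)/G$ has a symplectic double groupoid if and only if $T^*M/G$ is integrable.*

There is no hypothesis on completeness, on connectedness, or on the Atiyah algebroid.

**Theorem C.** *There is a free proper Poisson action of a two-dimensional Poisson group $G$ on an integrable Poisson manifold $M$ such that $(M\times\overline M)/G$ is not integrable, even as a Poisson manifold.*

This answers the question of [Á1] in the negative. The diagonal in $G\times\overline G$ is a closed coisotropic subgroup. So completeness also cannot be dropped from the theorem of Fernandes and Iglesias Ponte on quotients by coisotropic subgroups [FI, Thm. 3].

## 2. Standard tools

**(T1)** A Lie subalgebroid, possibly over a submanifold, of an integrable Lie algebroid is integrable. A morphism $B\to B'$ of integrable algebroids integrates uniquely to $\mathcal G(B)\to\mathcal G(B')$ [MM].

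**(T2)** [CF1] Let $B\to Y$ be a Lie algebroid and $I=[0,1]$. A *$B$-path* is a morphism $TI\to B$. A *homotopy* is a morphism $\alpha\,dt+\beta\,d\epsilon:TI^2\to B$ with $\beta=0$ at $t=0,1$. If $B$ is integrable, $\mathcal G(B)$ is the set of homotopy classes of $B$-paths.

The monodromy group $\mathcal N_y$ consists of the central elements of the isotropy algebra at $y$ whose constant path is homotopic to zero. The algebroid $B$ is integrable if and only if no sequence of nonzero monodromy elements converges to a point of the zero section. If the isotropy algebra is abelian, $\mathcal N_y$ is the image of a natural homomorphism defined on $\pi_2$ of the leaf through $y$.

**(T3)** A Lie algebroid whose anchor is injective on a dense open set is integrable [De, CF1].

**(T4)** A holomorphic Lie algebroid is holomorphically integrable if and only if its underlying real algebroid is integrable. For a holomorphic cotangent algebroid, the source-simply-connected integration is holomorphic symplectic [LSX]. So in cases (c) and (d) we may work with underlying real algebroids.

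**(T5)** In cases (b) and (c), the slice theorems ([CM] and [Lu], respectively) give the following. The set $Z$ is a submanifold, and $q:Z\to Y$ is a surjective submersion whose fibres are orbits. For $x\in Z$, the representation of the stabilizer $G_x$ on $\nu_x=T_xS/T_x(Gx)$ is completely reducible, and

$$T_xZ/T_x(Gx)=\nu_x^{G_x}.$$

The differentials $d\bar f$ span $T^*Y$.

**(T6)** Let a reductive group $G$ act on an affine variety $S$. Each isotypic component of $\mathbb C[S]$ is a finitely generated $\mathbb C[S]^G$-module. There is a closed subset of $S$, the Kempf–Ness set, which $q$ maps properly onto $S/\!/G$ in the classical topology [Sc].

## 3. Proof of Theorem A

### 3.1. The algebroid C

**Lemma 1.** *Let $x\in Z$ and let $f$ be an invariant function defined at $x$. Then $H_f(x)\in T_xZ$. If $d_{q(x)}\bar f=0$, then $d_xf=0$ in $T_x^*S$.*

*Proof.* In cases (a) and (d), $Z$ is open and $f=\bar f\circ q$ on it, so both claims are clear.

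Consider (b) and (c). By (E), the vector $H_f(x)$ is fixed by $G_x$. Its class in $\nu_x$ is therefore fixed, so $H_f(x)\in T_xZ$ by (T5). The covector $d_xf$ is a $G_x$-invariant linear form on $\nu_x$. If $d_{q(x)}\bar f=0$, this form vanishes on $\nu_x^{G_x}$. By complete reducibility it is zero. ∎

Let $f,h$ be invariant. By (E), $\{f,h\}=H_fh$ is invariant. Since $df$ annihilates $\rho(A)$, equation (1) gives the Jacobi identity for any three functions one of which is $f$. Hence

$$[H_f,H_h]=H_{\{f,h\}}. \tag{2}$$

In all four cases the $d\bar f$ span $T^*Y$. By Lemma 1 there is a well-defined smooth bundle map

$$c:q^*T^*Y\to T^*S|_Z,\qquad c(d\bar f)=df.$$

So $\sigma(d\bar f,d\bar h)=\overline{\{f,h\}}$ defines a bivector field on $Y$. It satisfies the Jacobi identity in local coordinates of the form $\bar f_i$, so it is Poisson.

The map $\varrho=\pi^\sharp\circ c$ takes values in $TZ$, and $Tq\circ\varrho=\sigma^\sharp$. By (2) and the Leibniz rule, ϱ is an action of $T^*Y$ on $q:Z\to Y$. Its action algebroid is $C$. This proves part 1.

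### 3.2. Lifting paths and sequences

Let a Lie algebroid $B\to Y$ act by ϱ on a smooth map $q:Z\to Y$. A *lift* of a $B$-path $\alpha(t)$ with base path $y(t)$ is a path $x(t)$ in $Z$ such that $q(x(t))=y(t)$ and $\dot x=\varrho_x(\alpha)$.

Extend α to a time-dependent section $\xi_t$ of $B$. The lifts are exactly the integral curves of $\varrho(\xi_t)$ that lie over $y$ at one time. So lifts exist for short times and are determined by one value. Consider two conditions.

- **(L1)** Every $B$-path has a lift on all of $I$, starting at any given point over $y(0)$.
- **(L2)** Every convergent sequence in $Y$ has a subsequence that lifts to a convergent sequence in $Z$.

**Lemma 2.** *In cases (a)–(d), the action of $T^*Y$ satisfies (L1) and (L2).*

*Proof.* In cases (a)–(c), $q$ is a surjective submersion, which gives (L2).

For (L1), use compactness to divide $I$ into finitely many intervals, each admitting some lift. The map $J$ is constant along a lift. By (E), the translate of a lift by an arrow of $G$ is again a lift. The fibres of $q$ are orbits, so we can translate the pieces one after another until they start at the given point and match at their endpoints.

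In case (d), both assertions are local on $X$, after subdividing $I$. So we may assume that $X$ and $S$ are affine. Then (T6) gives (L2).

For (L1), write $\alpha(t)=\sum_i c_i(t)\,d\bar f_i$, where the $f_i$ generate $\mathbb C[S]^G$. Choose a finite sum $E$ of isotypic components that generates the algebra $\mathbb C[S]$. Choose generators $w_1,\dots,w_m$ of $E$ as a $\mathbb C[S]^G$-module. Then $w:S\to\mathbb C^m$ is a closed embedding. The derivations $H_{f_i}$ are $G$-invariant, so they preserve $E$:

$$H_{f_i}w_j=\sum_k p_{ijk}w_k,\qquad p_{ijk}\in\mathbb C[S]^G.$$

Along a lift we therefore have

$$\frac{d}{dt}w_j(x(t))=\sum_{i,k}c_i(t)\,\bar p_{ijk}(y(t))\,w_k(x(t)).$$

This is a linear system whose coefficients are bounded on $I$. So $x(t)$ stays in a compact subset of $q^{-1}(y(I))\subset Z$, and the lift extends to $I$. ∎

### 3.3. Descent of integrability

For surjective submersions, the next statement is due to Crainic and Fernandes [CF2, Cor. 7]. We follow their approach through paths and monodromy. Case (d) requires a proof that does not use submersivity.

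**Proposition 3.** *Suppose that an action of $B$ satisfies (L1) and (L2), and let $C=q^*B$ be the action algebroid. Then $B$ is integrable if and only if $C$ is. In that case $\mathcal G(C)\cong\mathcal G(B)\times_YZ$.*

*Proof. Homotopies lift.* Let $\alpha\,dt+\beta\,d\epsilon$ be a homotopy over $y(t,\epsilon)$. Extend α and β to sections ξ and η depending on $(t,\epsilon)$. The morphism condition gives

$$\partial_t\eta-\partial_\epsilon\xi+[\xi,\eta]=0\quad\text{at } y(t,\epsilon).$$

Put $V=\varrho(\xi)$ and $W=\varrho(\eta)$. Let $x(\cdot,\epsilon)$ be the lift of $\alpha(\cdot,\epsilon)$ starting at a fixed point $x_0$. It depends smoothly on $(t,\epsilon)$. In local coordinates, $\Delta=\partial_\epsilon x-W(x)$ satisfies

$$\partial_t\Delta=DV\cdot\Delta-(\partial_tW-\partial_\epsilon V+[V,W])(x)=DV\cdot\Delta.$$

Since $\Delta=0$ at $t=0$, it vanishes identically. Thus $(\alpha,\beta)$ defines a homotopy in $C$ over $x$. Conversely, homotopies in $C$ project to $B$. So projection is a bijection between classes of $C$-paths starting at $x_0$ and classes of $B$-paths starting at $q(x_0)$.

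*Suppose $B$ is integrable.* The algebroid $C$ is a subalgebroid of $TZ\times B$ over the graph of $q$. It is integrable by (T1).

*Suppose $C$ is integrable.* Let $v_n\in\mathcal N_{y_n}(B)$ be nonzero and converge to $0_y$. By (L2) we may assume that there are $x_n\to x$ with $q(x_n)=y_n$. Extend each $v_n$ to a section $\xi_n$ with constant coefficients in a fixed frame near $y$. Let $R_n$ be the right-invariant vector field of $q^*\xi_n$ on $\mathcal G(C)$.

On a small coordinate ball around the unit $1_x$, we have $R_n\to0$ in $C^1$. So for large $n$, the integral curve $z_n$ of $R_n$ starting at $1_{x_n}$ stays in this ball for $t\in I$. The $C$-path determined by $z_n$ is the lift of the constant path $v_n$. It is homotopic to zero, so $z_n(1)=z_n(0)$. Hence $\dot z_n$ has mean zero, and

$$\max|\dot z_n|\le\max|\ddot z_n|\le\|DR_n\|_\infty\max|\dot z_n|.$$

For large $n$ this forces $\dot z_n=0$. Then $v_n=0$, a contradiction. By (T2), $B$ is integrable.

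*The groupoid.* Let $\Psi:\mathcal G(C)\to\mathcal G(B)$ integrate the projection $C\to B$, and let $s$ be the source map. By the first paragraph,

$$(\Psi,s):\mathcal G(C)\to\mathcal G(B)\times_YZ$$

is a bijection. It commutes with the submersions to $Z$. It is a local diffeomorphism on their fibres, because $C\to B$ is fibrewise bijective. So it is a diffeomorphism. ∎

### 3.4. End of the proof

Lemma 2 and Proposition 3 give the equivalence and the isomorphism in part 2. Define $g\cdot(\gamma,x)=(\gamma,gx)$. By (E), this action translates lifted paths by $g$. So it commutes with source, target and concatenation.

The projection $\mathcal G(C)\to\Sigma(Y)$ is a base change of $q$. In cases (a)–(c) it is therefore a surjective submersion whose fibres are the orbits. In case (d), each fibre contains exactly one closed orbit. This proves part 2.

The map $c$ is injective everywhere in cases (a)–(c). In case (d) it is injective on a dense open set, by generic smoothness. If $\pi^\sharp c(\alpha)=0$, then $c(\alpha)$ annihilates $\rho(A)+\pi^\sharp(T^*S)$. Under the hypothesis of part 3, the anchor of $C$ is thus injective on a dense open set. Part 3 follows from (T3) and part 2.

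Under the hypothesis of part 4, $c$ embeds $C$ in $T^*S$ as a subalgebroid over $Z$. Part 4 follows from (T1) and part 2. ∎

## 4. Proof of Theorem B

The implication 3 ⇒ 2 is immediate. The implication 2 ⇒ 1 follows from (T1), because $A^*\subset T^*\Gamma$ is the conormal subalgebroid of the units. We prove 1 ⇒ 3.

We use the double groupoid of all squares, as in [ÁGJ]. We equip it with a bivector field in the spirit of Fock and Rosly [FR], and build the symplectic double groupoid from integral manifolds of that field.

### 4.1. Conventions

Write $\partial_+$ and $\partial_-$ for the target and source maps of any groupoid. The indices $i,j$ range over $\pm$ and also serve as signs.

Identify $A$ with the normal bundle of $N$ in Γ. For a section $u$ of $A$, let $u^+$ and $u^-$ be the right- and left-invariant vector fields with normal class $u$. Then

$$T\partial_j(u^j)=j\,a(u),\quad T\partial_{-j}(u^j)=0,\quad [u^j,v^j]=j[u,v]^j,\quad [u^+,v^-]=0. \tag{3}$$

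The cotangent groupoid $T^*\Gamma\rightrightarrows A^*$ has $\langle\partial_j\xi,u\rangle=\langle\xi,u^j\rangle$. These two maps $\partial_j$ are fibrewise surjective Lie algebroid morphisms, and $\pi_\Gamma^\sharp$ is a groupoid morphism over $a_*$ [Ma]. For $\beta\in T^*N$, with pullback $\partial_j^*\beta\in T^*\Gamma$, it follows that

$$\ker\partial_{-j}=\partial_j^*T^*N,\qquad \partial_j(\partial_j^*\beta)=j\,a^*\beta,\qquad \pi_\Gamma(\partial_j^*\beta,\xi)=-\langle\beta,a_*\partial_j\xi\rangle. \tag{4}$$

These formulas hold in every Poisson groupoid.

A bar over a Lie algebroid negates its bracket and anchor. A Lie bialgebroid $(B,B^*)$ with $B$ integrable makes $\mathcal G(B)$ a Poisson groupoid [MX]. Let $(K,\pi_K)$ be the Poisson groupoid $\mathcal G(A^*)$ with bialgebroid $(A^*,\overline A)$. Then (4) holds for $K$ with $(a,a_*)$ replaced by $(a_*,-a)$. Put $d=\dim\Gamma=\dim K$.

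On both Γ and $K$ we have

$$\partial_+\xi=0,\quad\partial_-\xi=0,\quad\pi^\sharp\xi=0\quad\Longrightarrow\quad\xi=0. \tag{5}$$

Indeed, (4) gives $\xi=\partial_+^*\beta$, where β annihilates $a(A)+a_*(A^*)=TN$.

### 4.2. The bivector field on squares

Let

$$Q=\{(g_+,g_-;k_+,k_-)\in\Gamma^2\times K^2:\ \partial_jg_i=\partial_ik_j\text{ for all }i,j\}.$$

Write covectors on $\Gamma^2\times K^2$ as $\zeta=(\xi_+,\xi_-;\eta_+,\eta_-)$. The equation at the corner $(i,j)$ gives covectors $n_{ij}(\beta)$, whose only nonzero entries are $\xi_i=\partial_j^*\beta$ and $\eta_j=-\partial_i^*\beta$.

Suppose $\sum n_{ij}(\beta_{ij})=0$. Applying $\partial_\pm$ to each entry and using (4) gives $a^*\beta_{ij}=0$ and $a_*^*\beta_{ij}=0$. So all $\beta_{ij}$ vanish. Hence $Q$ is a submanifold, and the $n_{ij}(\beta)$ span its conormal bundle.

At points of $Q$ define

$$\Pi(\zeta,\zeta')=\sum_i i\,\pi_\Gamma(\xi_i,\xi_i')+\sum_j j\,\pi_K(\eta_j,\eta_j')+\sum_{i,j}\Big(\langle\partial_j\xi_i,\partial_i\eta_j'\rangle-\langle\partial_j\xi_i',\partial_i\eta_j\rangle\Big). \tag{6}$$

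By (4),

$$\Pi(n_{ij}(\beta),\zeta')=-i\langle\beta,a_*\partial_j\xi_i'\rangle-j\langle\beta,a\,\partial_i\eta_j'\rangle+j\langle\beta,a\,\partial_i\eta_j'\rangle+i\langle\beta,a_*\partial_j\xi_i'\rangle=0.$$

So Π is a bivector field on $Q$. Put $F=\operatorname{im}\Pi^\sharp$.

By (5), $\Pi^\sharp$ is injective on the covectors supported in any one entry. Dually, $F_x$ projects onto the tangent space of each of the four sides. The covectors supported in the entry $\xi_-$ give a $d$-dimensional subspace of $F_x$ that projects to zero on the side $g_+$. Therefore

$$\dim F_x\ge2d\quad\text{for all }x\in Q. \tag{7}$$

In particular the four side maps are submersions. So $Q$ is a smooth groupoid over $K$, with product

$$(g_\pm;k_+,k)\cdot(g'_\pm;k,k_-)=(g_\pm g'_\pm;k_+,k_-).$$

Symmetrically, it is a smooth groupoid over Γ. The two structures make it a double groupoid.

**Lemma 4.** *Π is multiplicative for both products, and both inversions send Π to −Π.*

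*Proof.* By symmetry, consider the product over $K$. Call $(\zeta,\zeta',\zeta'')$ a *composable triple* if $(\zeta,\zeta',-\zeta'')$ annihilates the graph of the product. The equations of this graph show that the composable triples are the restrictions to $Q$ of

$$\zeta=(\xi_\pm;\eta_+,\eta),\qquad \zeta'=(\xi_\pm';-\eta,\eta_-),\qquad \zeta''=(\xi_\pm\xi_\pm';\eta_+,\eta_-), \tag{8}$$

with products taken in $T^*\Gamma$. Multiplicativity means that any two such triples satisfy

$$\Pi(\zeta_1'',\zeta_2'')=\Pi(\zeta_1,\zeta_2)+\Pi(\zeta_1',\zeta_2'). \tag{9}$$

The first sum in (6) satisfies (9) because $\pi_\Gamma$ is multiplicative. In the second sum, the two terms on the common side cancel. In the third sum, the terms involving the common side cancel because $\partial_-\xi_i=\partial_+\xi_i'$. The remaining terms agree because $\partial_+(\xi_i\xi_i')=\partial_+\xi_i$ and $\partial_-(\xi_i\xi_i')=\partial_-\xi_i'$.

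The inverse of a square is $(g_\pm^{-1};k_-,k_+)$. Inversion in Γ is anti-Poisson, and $\partial_j(\mathrm{inv}^*\xi)=-\partial_{-j}\xi$. So each sum in (6) changes sign. ∎

### 4.3. Plaques

On $F_x$ define the nondegenerate form $\omega(\Pi^\sharp\zeta,\Pi^\sharp\zeta')=\Pi(\zeta,\zeta')$. A *plaque* is a $2d$-dimensional submanifold $U\subset Q$ such that $TU=F|_U$ and $\omega|_U$ is closed.

By (5), the morphism $(\pi_\Gamma^\sharp,\partial_+,\partial_-)$ embeds $T^*\Gamma$ in $T\Gamma\times A^*\times A^*$. So $T^*\Gamma$ is integrable. Give $\Sigma=\Sigma(\Gamma)$ the Poisson structure $\pi_\Sigma$ with bialgebroid $(T^*\Gamma,\overline{T\Gamma})$. Let $\Phi_j:\Sigma\to K$ integrate $\partial_j:T^*\Gamma\to A^*$, and put

$$\iota=(\partial_+,\partial_-;\Phi_+,\Phi_-):\Sigma\to Q.$$

**Lemma 5.** *The map ι is an immersion, and it sends small open sets onto plaques.*

*Proof.* We show that $\pi_\Sigma$ is ι-related to Π, by checking the three sums in (6).

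For Σ, formula (4) reads $\pi_\Sigma(\partial_i^*\xi,\vartheta)=\langle\xi,\partial_i\vartheta\rangle$. Taking $\vartheta=\partial_i^*\xi'$ gives $i\,\pi_\Gamma(\xi,\xi')$. Taking $\vartheta=\partial_{-i}^*\xi'$ gives zero. This is the first sum.

Since $\Phi_j$ is a groupoid morphism, $\partial_i(\Phi_j^*\eta)=\mathrm{Lie}(\Phi_j)^*\partial_i\eta$. Hence

$$\pi_\Sigma(\partial_i^*\xi,\Phi_j^*\eta)=\langle\partial_j\xi,\partial_i\eta\rangle.$$

This is the third sum.

The dual of $(\partial_+,\partial_-):T^*\Gamma\to A^*\times A^*$ sends a pair of sections $(u,v)$ to $u^++v^-$. By (3), this respects brackets and anchors as a map from sections of $\overline A\times A$ to sections of $\overline{T\Gamma}$. So $(\partial_+,\partial_-)$ is a morphism of Lie bialgebroids. A groupoid morphism with source-connected domain that integrates a bialgebroid morphism is a Poisson map [BCH, §5.1]. Hence $(\Phi_+,\Phi_-):\Sigma\to K\times\overline K$ is Poisson. This is the second sum.

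Thus $\Pi^\sharp=T\iota\circ\pi_\Sigma^\sharp\circ\iota^*$. Since $\dim\Sigma=2d$, inequality (7) forces $\pi_\Sigma$ to be nondegenerate and $T\iota$ to be injective with image $F$. The form $\iota^*\omega$ is closed because $\pi_\Sigma$ is Poisson. ∎

**Lemma 6.** *Let $U,U'$ be plaques and let $m$ be either product. On the manifold of composable pairs in $U\times U'$, the map $m$ is locally a submersion onto a plaque, and $m^*\omega=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$.*

*Proof.* Consider the product over $K$. The side maps are submersions on plaques, so $U\times_KU'$ is a manifold of dimension $3d$. Let $T$ be its tangent space at $(x,y)$.

Let $T'$ be the space of pairs $(\Pi^\sharp\zeta,\Pi^\sharp\zeta')$ coming from composable triples at $(x,y,xy)$. By (9), $T'\subset T$, and $Tm$ sends such a pair to $\Pi^\sharp\zeta''$. Every covector at $xy$ occurs as some $\zeta''$. So $Tm(T')=F_{xy}$, which has dimension at least $2d$ by (7).

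The triples (8) in which only η is nonzero give a $d$-dimensional subspace of $T'\cap\ker Tm$. Since $\dim T=3d$, we conclude that $T'=T$ and $\dim F_{xy}=2d$.

Thus $m$ has constant rank $2d$. Locally it is a submersion onto a submanifold $U''$ with $TU''=F|_{U''}$. Because $T'=T$, equation (9) gives $m^*\omega=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$. This form is closed, so $\omega|_{U''}$ is closed. ∎

### 4.4. The double groupoid

Two plaques through a point $x$ share an open neighbourhood of $x$. To see this, choose $2d$ vector fields of the form $\Pi^\sharp\zeta$ giving a basis of $F_x$. They are tangent to both plaques, so the composition of their flows parametrizes a neighbourhood of $x$ in each.

The union $\mathcal U$ of all plaques therefore has a smooth structure in which plaques are open. It is symplectic, though possibly not second countable. By Lemmas 4 and 6, $\mathcal U$ is closed under both products and both inversions. These operations are smooth and open on $\mathcal U$, and ω is multiplicative for both products.

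Let $\mathcal D\subset\mathcal U$ be the subset generated by $\iota(\Sigma)$ under these operations. It is a countable union of second countable open sets. So it is a second countable symplectic manifold.

Both unit maps of $Q$ factor smoothly through ι. For Γ, use the unit map of Σ. For $K$, use the morphism $K\to\Sigma$ integrating $A^*\subset T^*\Gamma$; its composite with each $\Phi_j$ is the identity, by (T1). Thus $\mathcal D$ is a double groupoid with sides Γ and $K$, and a symplectic groupoid over each. By (6), its target map induces the given Poisson structure on Γ.

It remains to check that the double source map $\mathcal D\to\Gamma\times_NK$ is a submersion. Suppose that $\zeta=(0,\xi_-;0,\eta_-)$ annihilates $F$, that is, $\Pi^\sharp\zeta=0$. Pairing with an arbitrary $\eta_+'$ in (6) gives $\partial_+\xi_-=0$. So $\xi_-=\partial_-^*\beta$ for some β. Then $\zeta-n_{--}(\beta)$ is supported in one entry and is killed by $\Pi^\sharp$, so it is zero. Hence ζ is conormal to $\Gamma\times_NK$, as required. This proves 1 ⇒ 3.

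### 4.5. Gauge groupoids

The groupoid $\Gamma=(M\times\overline M)/G$ is transitive, so the hypothesis of Theorem B holds. The projection $p:M\times\overline M\to\Gamma$ is a Poisson submersion. Hence $p^*T^*\Gamma$ is a subalgebroid of $T^*(M\times\overline M)$, and its projection to $T^*\Gamma$ is a Lie algebroid morphism.

The preimage of the units is the diagonal, whose conormal algebroid is isomorphic to $T^*M$. By restriction we get a fibrewise bijective morphism $T^*M\to A^*$, which is the quotient by $G$. So $A^*=T^*M/G$, with the bracket of invariant one-forms. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

We first construct a Poisson $G$-manifold $O$ with an invariant function θ. The function θ will have bounded oscillation on each symplectic leaf, although $T^*O/G$ is transitive.

**The group.** Let $G=\mathbb R^2$, with product $(u,b)(u',b')=(u+u',\,b+e^ub')$ and bracket $\{u,b\}=b$. On $G\times G$ we have $\{u+u',b+e^ub'\}=b+e^ub'$. So $G$ is a Poisson group.

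**The manifold $O$.** Let $R=\{(r,\theta,z)\in\mathbb R^3:r>0\}$. Put $\lambda=r\cos\theta$ and $\mu=r\sin\theta$. In the local coordinates $(\lambda,\mu,z)$ define

$$V=-\lambda\,\partial_\lambda-\frac{\mu}{r^2}\,\partial_z,\qquad W=\mu\,\partial_\lambda-\frac{\lambda}{r^2}\,\partial_z,\qquad \tau=\partial_\mu\wedge\partial_z.$$

Direct differentiation gives

$$[V,W]=W,\qquad \mathcal L_V\tau=0,\qquad \mathcal L_W\tau=-\partial_\lambda\wedge\partial_z=W\wedge V. \tag{10}$$

On $O=G\times R$ set, for $f,h\in C^\infty(R)$,

$$\{u,b\}=b,\qquad\{u,f\}=Vf,\qquad\{b,f\}=e^uWf,\qquad\{f,h\}=\tau(df,dh).$$

The three equations (10) are the Jacobi identities for $(u,b,f)$, $(u,f,h)$ and $(b,f,h)$, respectively. Since τ is Poisson, $O$ is a Poisson manifold.

Left multiplication on the factor $G$ is free and proper. It is a Poisson action: on $G\times O$ we have the identity above for $\{u+u',b+e^ub'\}$, together with

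$$\{u+u',f\}=Vf,\qquad \{b+e^ub',f\}=e^{u+u'}Wf.$$

**Lemma 7.** *The algebroid $T^*O/G\to R$ is transitive. The Poisson structure of $O$ has constant rank four and contractible leaves. On each leaf, θ takes values in an interval of length $2\pi$.*

*Proof.* The Hamiltonian vector fields of $u,b,\mu,z$ project to $V,\ e^uW,\ \partial_z,\ -\partial_\mu$. These span $TR$, because $(\lambda,\mu)\ne(0,0)$.

The function $\kappa=\lambda b+\mu e^u$ is a Casimir:

$$\{u,\kappa\}=-\lambda b+\lambda b=0,\qquad \{b,\kappa\}=be^u\mu-be^u\mu=0,$$

$$\{\kappa,f\}=e^u(\lambda W+\mu V+\partial_z)f=0.$$

The bracket matrices of $(u,\lambda,\mu,z)$ and $(b,\lambda,\mu,z)$ have Pfaffians $-\lambda$ and $e^u\mu$. So the rank is four everywhere. Since $d\kappa\neq0$, the leaves are the components of the level sets of κ.

The map $(u,b,z,\lambda,\kappa)$ is a covering of $\mathbb R^3\times(\mathbb R^2\setminus\{0\})$ by $O$. In the base, the components of the level sets of κ are convex. So the leaves of $O$ are contractible.

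Finally, put $\psi=\arctan(be^{-u})\in(-\pi/2,\pi/2)$. Then

$$\kappa=r\sqrt{b^2+e^{2u}}\,\sin(\theta+\psi).$$

On a leaf, $\sin(\theta+\psi)$ either vanishes identically or vanishes nowhere. So $\theta+\psi$ stays in an interval of length π, and θ stays in an interval of length $2\pi$. ∎

**The manifold $M$.** Let $P=S^2\times\mathbb R$ be the Poisson manifold whose leaf $S^2\times\{t\}$ carries $1+t^2$ times the standard area form. Its monodromy group at level $t$ is $8\pi t\,\mathbb Z\,dt$, so $P$ is not integrable [CF2]. Let $h:P\to[-5,5]$ be five times the height function of the unit sphere. Define

$$M=\{(o,p)\in O\times P:\ |\theta(o)-h(p)|<1\}.$$

Let $G$ act trivially on $P$. Then $M$ is an invariant open subset of $O\times P$. So it carries a free proper Poisson action of $G$.

**$M$ is integrable.** A leaf Λ of $M$ lies in a leaf $\Lambda'=\Lambda_O\times S^2\times\{t\}$ of $O\times P$. By Lemma 7, the values of $h$ on Λ lie in an interval of length $2\pi+2<10$. So the projection $\Lambda\to S^2$ misses a pole and is null-homotopic. As $\Lambda_O$ is contractible, the map $\pi_2(\Lambda)\to\pi_2(\Lambda')$ is zero.

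The Poisson manifold $M$ is regular, so its isotropy algebras are abelian. Its monodromy homomorphisms factor through $\pi_2(\Lambda)\to\pi_2(\Lambda')$. Hence all its monodromy groups vanish, and $M$ is integrable by (T2).

**The gauge groupoid is not integrable.** The algebroid $T^*M/G$ is the restriction of $(T^*O/G)\times T^*P$ to the open set $M/G\subset R\times P$.

Consider the line $\ell(s)=(1,s,0)$ in $R$. Since $T^*O/G$ is transitive, the velocity of ℓ lifts through the anchor. This gives a Lie algebroid morphism $\phi:T\mathbb R\to T^*O/G$ over ℓ. Then

$$(\phi\circ Th\circ\pi_P^\sharp,\ \mathrm{id}):T^*P\to(T^*O/G)\times T^*P$$

is an injective Lie algebroid morphism. It covers the embedding $p\mapsto(\ell(h(p)),p)$, whose image lies in $M/G$.

So $T^*P$ is a subalgebroid of $T^*M/G$. By (T1), $T^*M/G$ is not integrable. By Theorem B, $(M\times\overline M)/G$ is not an integrable Poisson manifold. ∎
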